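# Forelli's theorem for arbitrary families of curves and for singular foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a continuous function with a Taylor expansion at one point is holomorphic as soon as it is holomorphic along some family of analytic discs through that point which covers its domain. Nothing else is assumed about the family. For continuous pencils of discs, continuity of the function is not needed for the local conclusion. We then characterize, in all dimensions, the holomorphic vector fields for which Forelli's theorem holds for functions with a Taylor expansion. In dimension two we classify them explicitly, both for such functions and for smooth functions. The two classifications differ.

## 1. Introduction

Let $f$ be a complex function defined near $0\in\mathbb C^n$, $n\ge2$. For a formal series $F$, let $F_m$ be the sum of its terms of degree $<m$.

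We say that $f$ *has a Taylor expansion* if there is $F\in\mathbb C[[z,\bar z]]$ with $f=F_m+O(|z|^m)$ for all $m$, and that $f$ is *flat* if $F=0$. This is the notion used in [KPS, JKS13]. It implies boundedness near $0$, but no continuity away from $0$. We say that $f$ is *smooth at $0$* if, for each $m$, it is $C^m$ on some neighbourhood of $0$. This stronger notion is used in [JKS16, CK].

Forelli's theorem [Fo, St] says that a function on the ball which is smooth at $0$ and holomorphic on each complex line through $0$ is holomorphic. It has been generalized in two directions; see the survey [Cho].

* **Pencils of curves.** Chirka [Ch] treated foliations of the punctured ball in $\mathbb C^2$ by closed smooth curves through $0$, pairwise transversal there. Joo, Kim and Schmalz [JKS13] treated transversal $C^1$ pencils and $C^1$ functions in all dimensions. Cho and Kim [CK] allowed $C^1$ pencils over an open set of directions. They noted that they could not dispense with the $C^1$ assumption on the pencil.
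* **Vector fields.** Kim, Poletsky and Schmalz [KPS] treated diagonal linear fields, and [JKS16] treated contracting fields. In both cases the condition is that the ratios of the eigenvalues be positive. The introduction of [JKS16] asks for which vector fields with an isolated zero Forelli's theorem holds. I know of no earlier result on this question for degenerate zeros.

### Arbitrary families

Let $\mathbb D$ be the unit disc, $\Omega\subset\mathbb C^n$ an open neighbourhood of $0$, and $f:\Omega\to\mathbb C$. A *test disc* is a holomorphic map $\gamma:\mathbb D\to\Omega$ such that $\gamma(0)=0$ and $f\circ\gamma$ is holomorphic. Let $\Omega_f$ be the union of the images of all test discs.

**Theorem A.** *If $f$ has a Taylor expansion at $0$, its graph over $\Omega_f$ is pluripolar in $\mathbb C^{n+1}$. Consequently, if $f$ is continuous on an open set $W\subset\Omega$ and $W\setminus\Omega_f$ is pluripolar, then $f$ is holomorphic on $W$.*

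The discs may be singular, may be tangent, may intersect, and need not depend continuously on any parameter.

**Corollary 1.** *Let $f$ have a Taylor expansion $F$ at $0$. No continuity of $f$ is assumed.*

1. *Let $\mathcal K$ be a family of test discs, compact for locally uniform convergence. Then $f$ is holomorphic in the interior of $\Omega_r=\{\gamma(t):\gamma\in\mathcal K,\ |t|\le r\}$ for small $r$. If $f$ is locally bounded, this holds for all $r<1$.*
2. *Let $U\subset S^{2n-1}$ be open and nonempty, and let $h:\mathbb D\times U\to\Omega$ be continuous. Suppose each $h(\cdot,v)$ is a test disc with $\partial_th(0,v)=r_vv$, $r_v>0$. Then $F(z,0)$ converges, and agrees with $f$ along each disc near $t=0$. If $U=S^{2n-1}$, then $f$ is holomorphic near $0$.*

Part 2 removes the $C^1$ hypotheses on both the pencil and the function from the local theorems of [JKS13, CK].

### Vector fields

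Let $X$ be a holomorphic vector field with an isolated zero at $0$. Consider two properties.

* $(\mathrm F)$ Every germ with a Taylor expansion at $0$ that is holomorphic along the integral curves of $X$ is holomorphic.
* $(\mathrm F_\infty)$ The same holds for germs smooth at $0$.

Clearly $(\mathrm F)$ implies $(\mathrm F_\infty)$.

For a small ball $B$ centred at $0$, a *leaf of $B$* is a leaf of the foliation defined by $X$ on $B\setminus\{0\}$. A holomorphic map $\gamma:\mathbb D\to\mathbb C^n$ is *anchored* if $|\gamma|\le C|\theta|$ for some nonconstant inner function $\theta$. A leaf is anchored if its universal covering map is.

**Theorem B.** *In every dimension, the following are equivalent.*

(a) *$X$ has property $(\mathrm F)$.*

(b) *Every flat germ that is holomorphic along $X$ is zero.*

(c) *For every small ball $B$, the anchored leaves of $B$ cover a punctured neighbourhood of $0$.*

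**Corollary 2.** *If the linear part of $X$ is invertible, then $(\mathrm F)$ holds if and only if all ratios of its eigenvalues are positive.*

Now let $n=2$. By Seidenberg's theorem [Se, MM] there is a nonempty finite sequence of point blow-ups $\pi$, with exceptional divisor $E=\pi^{-1}(0)$, such that:

* each component of $E$ is either invariant under the lifted foliation, or *dicritical*, that is, free of singular points and everywhere transverse to the leaves;
* each singular point either is *nondegenerate*, with eigenvalue ratio $\lambda\in\mathbb C^*\setminus\mathbb Q_{>0}$, or is a *saddle-node*, with exactly one nonzero eigenvalue.

A nondegenerate point with $\lambda>0$ is a *node*. A saddle-node is *tangent* if its weak separatrix lies in $E$.

**Theorem C.** *Let $n=2$.*

1. *$(\mathrm F)$ holds if and only if there is a dicritical component, a node, or a tangent saddle-node.*
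2. *$(\mathrm F_\infty)$ holds if and only if there is a dicritical component, a node, or a saddle-node. Otherwise there is a flat $C^\infty$ function on a neighbourhood of $0$ that is holomorphic along $X$ and has nonzero germ at $0$.*

This answers the question of [JKS16] in dimension two, for both notions of smoothness. For example, $x^2\partial_x+y\partial_y$ satisfies $(\mathrm F_\infty)$ but not $(\mathrm F)$. For at least two pairwise independent linear forms $l_j$ and nonzero numbers $\alpha_j$ with $\sum\alpha_j=1$, the foliation $\sum\alpha_j\,dl_j/l_j=0$ has either property exactly when some $\alpha_j$ is a negative real number.

Two limits should be noted. Without local boundedness, Corollary 1 is only a statement near $0$. For $n\ge3$, Theorem B gives only a sufficient condition for $(\mathrm F_\infty)$.

### Method

We do not prove Theorem A by summing the Taylor series or by differentiating the family. Instead we use the following result.

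**Shcherbina's theorem** [Sh]. *A continuous function on a domain in $\mathbb C^n$ whose graph is pluripolar in $\mathbb C^{n+1}$ is holomorphic.*

Pluripolarity comes from auxiliary polynomials of the kind familiar in transcendence theory; compare [CLP] for other pluripolar graphs. The propagation along $E$ in §4 follows ideas of [MM, CR]. In §5, the exponent $1+\varepsilon$ is suggested by the examples of [KPS], and the use of increasingly large equivalent weights goes back to Kohn [Ko].

## 2. Proof of Theorem A

A subharmonic function on $\mathbb D$ that is bounded above and has nonpositive radial upper limits almost everywhere is nonpositive. Let $\theta$ be a nonconstant inner function and $u$ a subharmonic function. Applying this principle to $u-m\log|\theta|$, for which the zeros of $\theta$ are removable, gives
$$u\le0\ \text{ and }\ u\le m\log|\theta|+C\quad\Longrightarrow\quad u\le m\log|\theta|.\tag{1}$$

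**Proposition 3.** *For each $G\in\mathbb C[[z_1,\dots,z_n]]$ there is a pluripolar set $\mathcal P_G\subset\mathbb C^{n+1}$ with the following property. Let $\gamma:\mathbb D\to\mathbb C^n$ and $g:\mathbb D\to\mathbb C$ be holomorphic. Suppose that, for some nonconstant inner function $\theta$,*
$$|\gamma|\le C|\theta|,\qquad |g-G_m\circ\gamma|\le C_m|\theta|^m\quad(m\ge1).$$
*Then $(\gamma(s),g(s))\in\mathcal P_G$ for all $s\in\mathbb D$.*

*Proof.* Put $d_j=2^{jn}$ and $m_j=2^jd_j$. The polynomials $P(z,w)$ of degree at most $d_j$ in each of the $n+1$ variables form a space of dimension $(d_j+1)^{n+1}>m_j^n$. Requiring $P(z,G(z))$ to vanish to order $m_j$ imposes at most $m_j^n$ linear conditions. Choose a nonzero solution $P_j$, scaled so that $\log|P_j|$ has mean zero on the unit torus.

By Mahler's inequality [Ma], the coefficient of $Z^\alpha$ in $P_j$ has modulus at most $\prod_i\binom{d_j}{\alpha_i}$, where $Z=(z,w)$. Hence
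$$v_j:=d_j^{-1}\log|P_j|\le\sum_i\log(1+|Z_i|).$$
Therefore $v=\sum_{j\ge1}2^{-j}v_j$ is plurisubharmonic. It has mean zero on the torus, so $\mathcal P_G=\{v=-\infty\}$ is pluripolar.

Let $\gamma,g$ be as stated. They are bounded, so $v_j(\gamma,g)\le M$ with $M$ independent of $j$. Moreover,
$$P_j(\gamma,g)=P_j(\gamma,G_{m_j}\circ\gamma)+O(|\theta|^{m_j})=O(|\theta|^{m_j}).$$
By (1), $v_j(\gamma,g)\le M+2^j\log|\theta|$. Since $|\theta|<1$, summing gives $v(\gamma,g)\equiv-\infty$. ∎

*Proof of Theorem A.* Put $G(z)=F(z,0)$. For a test disc $\gamma$, the holomorphic function $f\circ\gamma$ has the expansion $F(\gamma(t),\overline{\gamma(t)})\in\mathbb C[[t,\bar t]]$. Expansions are unique, so this series does not contain $\bar t$. Setting $\bar t=0$ shows that
$$\text{the Taylor series of }f\circ\gamma\text{ is }G\circ\gamma.\tag{2}$$
Thus Proposition 3 applies to $s\mapsto\gamma(rs)$ for each $r<1$, with $\theta(s)=s$. The graph over $\Omega_f$ lies in $\mathcal P_G$.

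The graph over $W$ lies in the pluripolar set $\mathcal P_G\cup((W\setminus\Omega_f)\times\mathbb C)$. Apply Shcherbina's theorem. ∎

*Proof of Corollary 1.* 1. In either case, $f$ is bounded on $\Omega_{r'}$ for some $r'\in(r,1)$. By (2), each Taylor coefficient of $f\circ\gamma$ depends continuously on $\gamma$. By Cauchy's estimates, $(\gamma,t)\mapsto f(\gamma(t))$ is continuous on the compact space $\mathcal K\times r\overline{\mathbb D}$. Evaluation is a quotient map from this space onto $\Omega_r$. So $f|_{\Omega_r}$ is continuous, and Theorem A applies.

2\. Fix $v_0\in U$ and write $v=z/|z|$. The number $r_v$ depends continuously on $v$. As $t\to0$, the maps $z\mapsto t^{-1}h(t|z|/r_v,v)$ converge uniformly to the identity on a closed ball about $v_0$. By degree theory, their images contain a fixed smaller open ball $V\ni v_0$.

By part 1, $f$ is bounded and holomorphic on a cone $\{tz:z\in V,\ 0<|t|<\epsilon\}$. For $z\in V$, the function $t\mapsto f(tz)$ is then holomorphic for $|t|<\epsilon$, with Taylor series $G(tz)$. So the homogeneous part of $G$ of degree $j$ is $O(\epsilon^{-j})$ on $V$. By the Bernstein–Walsh inequality it is $O(C^j)$ on the unit ball. Hence $G$ converges, and (2) gives the agreement with $f$.

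If $U=S^{2n-1}$, finitely many such cones cover a punctured neighbourhood of $0$. ∎

## 3. Proof of Theorem B

Let $B$ have radius at most $1$, with $X$ holomorphic near $\overline B$ and nonzero on $\overline B\setminus\{0\}$. By the Nullstellensatz, $|X|\ge c|z|^N$ on $B$ for some $N$.

Let $\phi_t$ be the complex flow of $X$. By Gronwall's inequality there is $\delta>0$ such that, for $q\in\frac12B\setminus\{0\}$ and $|t|<\delta$,
$$|\phi_t(q)|\le2|q|,\qquad |X(\phi_t(q))-X(q)|\le\tfrac12|X(q)|.\tag{3}$$
In particular, $t\mapsto\phi_t(q)$ is injective on $|t|<\delta$.

Call a subharmonic function $u\not\equiv-\infty$ on a leaf *flat* if $u\le m\log|z|+C_m$ for all $m\ge1$.

**Lemma 4.** *A leaf is anchored if and only if it carries no flat subharmonic function. In particular, a leaf $L$ is anchored if there is a holomorphic map*
$$\Gamma:\{\operatorname{Re}\zeta>0\}\to L\quad\text{with}\quad|\Gamma(\zeta)|\le Ce^{-c\operatorname{Re}\zeta},\quad c>0.\tag{4}$$

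*Proof.* Suppose $\gamma:\mathbb D\to L$ is anchored and $u$ is flat. Since $u$ is bounded above, (1) gives $u\circ\gamma\equiv-\infty$. This is impossible, because $\gamma$ is nonconstant and so has open image in $L$. Thus $L$ carries no flat subharmonic function. This applies to (4), because $e^{-c\zeta}$ is inner on the half-plane.

Conversely, let $\gamma$ be the universal covering of a leaf that is not anchored. The Riesz and Herglotz representations give
$$-\log|\gamma|=\mathcal G[\mu]+\mathcal P[k]+\mathcal P[\sigma].$$
Here $\mathcal G[\mu]$ is the Green potential of a measure with smooth density. The other terms are Poisson integrals, of a function $0\le k\in L^1$ and of a singular measure $\sigma\ge0$. If $\sigma\ne0$, the associated singular inner function dominates $|\gamma|$. Hence $\sigma=0$.

Put $w_j=\mathcal G[1_{\{|s|>r_j\}}\mu]+\mathcal P[(k-M_j)^+]$, choosing $r_j<1$ and $M_j$ so that $w_j(0)\le2^{-j}$. Then $w_j\ge0$ is superharmonic and $w_j\ge-\log|\gamma|-C_j$. So $u=-\sum w_j$ is subharmonic, $u(0)>-\infty$, and $u\le m\log|\gamma|+C_m'$ for all $m$. The regularized supremum of the translates of $u$ under the deck group descends to a flat subharmonic function on $L$. ∎

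**Lemma 5.** *Let $\gamma$ be the universal covering of a leaf, with $|\gamma|\le C|\theta|$ for a nonconstant inner function $\theta$. Let $A\in\mathbb C[[z]]$ satisfy $A(0)=0$ and $XA=0$. Then $A_m\circ\gamma=O(|\theta|^m)$ for all $m$.*

*Proof.* It suffices to prove this bound for $a=A_{m+N}\circ\gamma$. Since $|XA_{m+N}|\le C|z|^m|X|$, we have $|a'|\le C|\theta|^m|\gamma'|$. After multiplying $a$ by a constant, we also have $|a|\le|\theta|$.

As $\gamma$ has no zeros, neither has $\theta$. Let $u=\log|a/\theta^m|$ and $V=\{u>0\}$. On $V$ the function $\eta=-\log|a|$ is harmonic, and
$$\Delta(\eta^2)=2|a'/a|^2\le C|\gamma'|^2,\qquad u\le-m\log|\theta|\le m\eta.$$
Thus $w=\eta^2+C'(1-|\gamma|^2)$ is nonnegative and superharmonic on $V$ when $C'$ is large.

For $\epsilon>0$, extend $(u-\epsilon w)^+$ by zero outside $V$. This function is subharmonic on $\mathbb D$. It is bounded, because $m\eta-\epsilon\eta^2$ is bounded above. It is at most $-m\log|\theta|$, so its radial limits vanish almost everywhere. Hence it is zero. Letting $\epsilon\to0$ gives $V=\emptyset$. ∎

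**Proof that (c) implies (a).** Let $f$ have Taylor expansion $F$ and be holomorphic along $X$. Choose $B$ so that $f$ is bounded on $B$. Then $|f-F_m|\le C_m|z|^m$ on all of $B$.

*Step 1: $f$ is continuous at every point $p$ of an anchored leaf.* Let $\gamma$ be the universal covering with $\gamma(0)=p$. It solves $\gamma'=\tau X(\gamma)$ for some holomorphic function $\tau$ on $\mathbb D$. Let $p_j\to p$. The solutions $\gamma_j$ of the same equation with $\gamma_j(0)=p_j$ exist, with values in $B$, on discs exhausting $\mathbb D$, and they converge to $\gamma$.

The functions $f\circ\gamma_j$ are holomorphic and uniformly bounded. Any subsequential limit $g$ satisfies $|g-f\circ\gamma|\le2C_m|\gamma|^m$ for all $m$. By (1), $g=f\circ\gamma$. Hence $f(p_j)\to f(p)$.

*Step 2: $\bar XF=0$.* By (3), the function $t\mapsto F_m(\phi_t(q))$ is within $O(|q|^m)$ of a holomorphic function. Integrating it against $dt$ over $|t|=\rho$ gives
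$$\rho^2\,\bar XF_m(q)=O(\rho|q|^m+\rho^3).$$
Taking $\rho=|q|^{m/2}$ gives $\bar XF_m=O(|q|^{m/2})$. As $m$ is arbitrary, $\bar XF=0$.

*Step 3.* Write $F=G(z)+\sum_\alpha z^\alpha\overline{A_\alpha(z)}$ with $A_\alpha(0)=0$. Step 2 says that $XA_\alpha=0$ for each $\alpha$. By Lemma 5, $f\circ\gamma-G_m\circ\gamma=O(|\theta|^m)$ on every anchored leaf. By Proposition 3, the graph of $f$ over the union of these leaves lies in $\mathcal P_G$.

By (c), $f$ is therefore continuous with pluripolar graph near $0$. By Shcherbina's theorem it is holomorphic there.

**Proof that (a) implies (b).** A flat holomorphic germ is zero.

**Proof that (b) implies (c).** Let $L$ be a leaf of $B$ that is not anchored, and let $u$ be a flat subharmonic function on it. We first construct a holomorphic function $g\not\equiv0$ on $L$ such that
$$|g|\le C_m|z|^m\quad\text{on }L\cap\tfrac12B,\quad\text{for all }m.\tag{5}$$

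Let $dt$ be the holomorphic 1-form on $L$ dual to $X$. Choose $p$ with $u(p)>-\infty$, so that $e^{-u}$ is integrable near $p$. Let $\chi$ be a cutoff function supported there and equal to $1$ near $p$. The weight $\varphi=u+|z|^2+2\log|z-p|$ satisfies $i\partial\bar\partial\varphi\ge i\partial\bar\partial|z|^2>0$ on the open Riemann surface $L$.

The Hörmander–Demailly theorem [De, Ch. VIII] gives a $(1,0)$-form $\beta$ with $\bar\partial\beta=\bar\partial\chi\wedge dt$ and $\int_L e^{-\varphi}\,i\beta\wedge\bar\beta<\infty$. In particular $\beta(p)=0$. So $g\,dt=\chi\,dt-\beta$ is holomorphic, $g(p)=1$, and
$$\int_L|g|^2e^{-u}\,i\,dt\wedge d\bar t<\infty.$$
The mean value inequality on the embedded discs from (3) now gives (5).

If (c) fails, there are points tending to $0$ on leaves of some $B$ that are not anchored. List these leaves without repetition as $L_1,L_2,\dots$. Choose $g_j$ on $L_j$ as in (5), scaled so that $|g_j|\le|z|^j$ on $L_j\cap\frac12B$. Put $f=g_j$ on $L_j$ and $f=0$ elsewhere.

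Then $f$ is flat and holomorphic along $X$. Its germ is nonzero, since each $g_j$ has isolated zeros. So (b) fails. ∎

## 4. Theorem C: sufficiency

We identify $B\setminus\{0\}$ with $\pi^{-1}(B)\setminus E$. The letter $Y$ denotes a local holomorphic generator of the lifted foliation.

### 4.1. Reduced singularities

We use the following classical facts [MM, HKM, MR].

**(R1)** At a nondegenerate point one can take $Y=\lambda(x,y)\,x\partial_x+y\partial_y$. At a node, $\lambda$ can be made constant.

**(R2)** At a saddle-node one can take
$$Y=x^{k+1}\partial_x+b\,\partial_y,\qquad b=y(1+\mu x^k)+x^{k+1}a(x,y),\qquad k\ge1.$$
The separatrices are $x=0$ and a formal *weak separatrix* $y=\hat y(x)$. There is no nonconstant formal first integral. We put $T=1/(kx^k)$ and $e(x)=x^\mu e^{-T}$.

**(R3)** Let $V_\nu$, $\nu\in\mathbb Z/k$, be the sectors of small radius and opening $5\pi/2k$ bisected by the rays $x^k<0$. On $V_\nu$ there is a holomorphic solution $y=y_\nu(x)=O(x)$. On the overlaps, $y_{\nu+1}-y_\nu=O(e^{-c/|x|^k})$. For $k=1$, the single sector overlaps itself.

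**(R4)** For each ray $\arg x=\vartheta_0$ on which $x^k>0$, there are bounded holomorphic functions $\Psi_\pm$ on
$$\{0<|x|<\rho,\ \ |\arg x-\vartheta_0\mp\pi/2k|<3\pi/4k,\ \ |y|<r\}$$
such that $\Psi_\pm/e$ are first integrals whose difference on the overlap is a constant. The weak separatrix converges if and only if all these $k$ constants vanish.

**Lemma 6.** *Every point with $x\ne0$ close enough to a saddle-node is joined, in its leaf in the chart, to a trajectory of $-Y/(1+\mu x^k)$ defined for all complex times $\operatorname{Re}\zeta\ge0$. On this trajectory $|T|\to\infty$ and $\arg T\to0$ as $\zeta\to+\infty$. Along the rays from $\zeta=0$, two solutions in the chart with this same $x(\zeta)$ differ by $O(e^{-\operatorname{Re}\zeta})$.*

*Proof.* The equations are
$$\frac{dT}{d\zeta}=\frac1{1+\mu x^k},\qquad\frac{dy}{d\zeta}=-y-\frac{x^{k+1}a}{1+\mu x^k}.$$
Start at $(x_0,y_0)$ and follow a ray in $\operatorname{Re}\zeta\ge0$ making an angle of at most $5\pi/6$ with $T_0$. Then $|T_0+\zeta|\ge\frac14(|T_0|+|\zeta|)$. For $|T_0|$ large, the first equation gives $|T|\ge\frac15(|T_0|+|\zeta|)$.

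Hence $\int|x|^{k+1}|d\zeta|=O(|x_0|)$ along the ray. The second equation gives $|y|\le|y_0|+O(|x_0|)$, so the solution exists on the whole ray. It also gives the assertion about differences.

At least one of the rays $\arg\zeta=\pm\pi/4$ satisfies the angle condition. Follow it until $|\arg T|\le\pi/3$ and restart there. Now every ray in the closed half-plane satisfies the condition. ∎

### 4.2. Propagation along the divisor

Let $\mathcal A$ be any union of leaves of $B$ that contains all anchored leaves. Call $q\in E$ *good* if $\mathcal A\cup E$ is a neighbourhood of $q$.

**Lemma 7.** *Points of dicritical components, nodes and tangent saddle-nodes are good. If one point of $E$ is good, then all are.*

*Proof.* A leaf containing a punctured analytic disc centred on $E$ is anchored: parametrize that punctured disc by $e^{-\zeta}$ and use (4). This handles dicritical components, and also all separatrices not contained in $E$.

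At a node, use (4) with $\zeta\mapsto(x_0e^{-\lambda\zeta},y_0e^{-\zeta})$. At a tangent saddle-node, $\hat y$ converges and $|\pi|\le C|y-\hat y(x)|$, so Lemma 6 gives (4).

The good set is open and $E$ is connected. It remains to show that a limit $q$ of good points is good. We may assume that $q$ is of none of the three types above. If $q$ is regular, then $E$ is a plaque in a flow box at $q$, and the claim is clear.

Suppose $q$ is singular. By the regular case, one punctured branch of $E$ at $q$ consists of good points. We may take this branch to be $x=0$ in (R1) or (R2). Fix a small $r$. By compactness, $\mathcal A$ contains
$$\Sigma=\{0<|x|<\rho,\ |y|=r\}$$
for some $\rho>0$. Consider $(x_0,y_0)\notin E$ close to $q$.

*Nondegenerate case.* Here $\lambda(0)\notin[0,\infty)$. Choose $\omega$ with $\operatorname{Re}\omega>0>\operatorname{Re}(\omega\lambda(0))$. The real flow of $\omega Y$ increases $|y|$ and decreases $|x|$. It carries $(x_0,y_0)$ into $\Sigma$ unless $y_0=0$. In that case the point lies on a separatrix.

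*Saddle-node case.* Suppose first that $|y_0|\ge|x_0|$. On $|y|\ge|x|$, the real flow of $Y$ satisfies $\frac d{dt}\log|y|\ge\frac12$ and $x^{-k}=x_0^{-k}-kt$. It stays in this region and reaches $|y|=r$ within time $2\log(1/|x_0|)$. During that time $|x|\le2|x_0|$. So it reaches $\Sigma$.

Suppose now that $|y_0|<|x_0|$. Lift $x=x_0e^{-\zeta}$ to the leaf along all rays from $0$ in $\operatorname{Re}\zeta\ge0$. If some lift reaches $|y|=|x|$, the previous case applies. Otherwise the lift is defined on the whole half-plane and satisfies (4). ∎

Take $\mathcal A$ to be the union of the anchored leaves. Since $\pi$ is proper, Lemma 7 and Theorem B prove sufficiency in part 1 of Theorem C.

### 4.3. Smooth functions at a saddle-node

For sufficiency in part 2, it remains to treat a saddle-node $q$ at which $E=\{x=0\}$. Let $f$ be smooth at $0$ and holomorphic along $X$. Choose $B$ so that $f$ is $C^2$ near $\overline B$.

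A nonconstant formal first integral of $X$ would pull back to one at $q$, contradicting (R2). By Steps 2 and 3 of §3, the Taylor series of $f$ therefore contains no $\bar z$. So $\bar\partial f$ and all its derivatives are flat.

We use the following observation. On a simply connected domain, let $g$ be a $C^1$ solution of $\partial_{\bar t}g=\overline{\beta}\,g$ with $\beta$ holomorphic. Then $g\exp(\int\beta-\overline{\int\beta})$ is holomorphic and has modulus $|g|$.

Since $\bar Xf=0$, we can write $(f_{\bar z_1},f_{\bar z_2})=g\cdot(\bar X_2,-\bar X_1)$ off the origin. Equality of mixed derivatives gives $\bar Xg=-\overline{\operatorname{div}X}\,g$. Also $g=O(|z|^m)$ for all $m$. So on each leaf, either $g\equiv0$ or $\log|g|$ is a flat subharmonic function.

Let $\mathcal A$ be the union of the leaves on which $\bar\partial f\equiv0$. By Lemma 4 it contains all anchored leaves. By Lemma 7, it suffices to show that $q$ is good.

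Put $h=\partial_{\bar y}(f\circ\pi)$ and $h_{ij}=\partial_y^i\partial_{\bar y}^jh$. Each $h_{ij}$ is $C^1$ for small $|x|$ and is $O(|x|^m)$ for all $m$. Differentiating $\bar Y(f\circ\pi)=0$ gives $\bar Yh+\overline{b_y}\,h=0$. More generally, $\bar Yh_{ij}+(j+1)\overline{b_y}\,h_{ij}$ is a combination of the $h_{ij'}$ with $j'<j$.

*Claim: every $h_{ij}$ vanishes on the graphs $y=y_\nu(x)$ for small $|x|$.*

We argue by induction on $j$. Put $I_\nu(x)=\int_0^xa_y(\xi,y_\nu(\xi))\,d\xi$, so that $J_\nu=e(x)\exp I_\nu$ solves $x^{k+1}J_\nu'=b_yJ_\nu$. By the inductive hypothesis, $h_{ij}(x,y_\nu(x))\,\bar J_\nu^{\,j+1}$ is holomorphic. Multiplying by $(x^{\bar\mu}e^T)^{j+1}$ shows that
$$g_\nu(x)=h_{ij}(x,y_\nu(x))\left(|x|^{2\bar\mu}\exp(T-\bar T+\bar I_\nu)\right)^{j+1}$$
is holomorphic on $V_\nu$ near $0$. Since $T-\bar T$ is imaginary, $g_\nu=O(|x|^m)$ for all $m$. By (R3), $g_{\nu+1}-g_\nu=O(e^{-c'/|x|^k})$ on the overlaps.

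The Ramis–Sibuya theorem says that bounded holomorphic functions with such differences, on sectors covering a punctured disc, have a common Gevrey expansion of order $1/k$. Here that expansion is zero. Watson's lemma says that a function with zero Gevrey expansion of order $1/k$ on a sector of opening greater than $\pi/k$ vanishes. (See [LR] for both results.) So $g_\nu=0$, which proves the claim.

Now take a half-plane trajectory from Lemma 6. For large real $\zeta$ it lies over some $V_\nu$, and $y-y_\nu(x)=O(e^{-\zeta})$. By the claim and Taylor's formula, $h=O(e^{-m\zeta})$ there for every $m$.

By the observation above, $|h|$ is the modulus of a bounded holomorphic function on the half-plane. By Phragmén–Lindelöf, that function is zero. Together with $\bar Y(f\circ\pi)=0$, this gives $\bar\partial f=0$ on the trajectory, hence on its whole leaf. So $q$ is good. ∎

## 5. Theorem C: necessity

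Throughout this section, $E$ is invariant and there is no node and no tangent saddle-node. Fix a smooth function $\psi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

### 5.1. A weight

Let $D=\bigcup D_i$ be the union of $E$ and the separatrices of the nondegenerate singular points. Near $E$ it is an invariant divisor with simple normal crossings.

Some effective divisor with support $E$ has negative line bundle near $E$; this follows by induction on the number of blow-ups. Give the remaining components of $D$ small positive coefficients. We obtain numbers $a_i>0$ and Hermitian metrics on $\mathcal O(D_i)$ such that the functions $\ell_i=-\log\|s_i\|^2\ge1$ satisfy
$$-\sum a_i\,i\partial\bar\partial\ell_i\ge\omega\quad\text{off }D.$$
Here $s_i$ is the canonical section and $\omega$ is a positive Hermitian form near $E$.

With $|\ell|=(\sum\ell_i^2)^{1/2}$ and $\delta>0$ small, put
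$$H=\sum a_i\ell_i+\delta\sum\log\ell_i-\delta|\ell|.$$
Then $H\asymp|\ell|$ and $H\ge c\log(1/|\pi|)$. We may assume $H\ge1$. Since $D$ is invariant, each $Y\ell_i$ extends smoothly across $D$. In particular $YH=O(1)$.

The operator $Y\bar Y$ is the Laplacian $\partial_t\partial_{\bar t}$ along the leaves. The chain rule and Lagrange's identity give
$$-Y\bar YH=-\sum_i\Big(a_i+\frac\delta{\ell_i}-\frac{\delta\ell_i}{|\ell|}\Big)Y\bar Y\ell_i+\delta\sum_i\frac{|Y\ell_i|^2}{\ell_i^2}+\delta\sum_{i<j}\frac{|\ell_iY\ell_j-\ell_jY\ell_i|^2}{|\ell|^3}.\tag{6}$$
For small $\delta$, the first term on the right is at least $c|Y|^2$.

Cover $E$ by finitely many small charts, each relatively compact in a larger one. They are of three kinds.

* *Regular charts:* $Y=\partial_y$ and $D=\{x=0\}$. Put $\kappa=1$.
* *Nondegenerate charts:* balls as in (R1), with $D_1=\{x=0\}$ and $D_2=\{y=0\}$. Put $\kappa=-\log(|x|^2+|y|^2)\asymp\min(\ell_1,\ell_2)$.
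* *Saddle-node charts:* polydiscs $|x|<\rho$, $|y|<r$ as in (R2), with $D=\{x=0\}$.

In a nondegenerate chart, $Y\ell_1$ is close to $-\lambda(0)$ and $Y\ell_2$ is close to $-1$. Since $\lambda(0)\notin[0,\infty)$, we get $|\ell_1Y\ell_2-\ell_2Y\ell_1|\ge c|\ell|$. Thus, in charts of the first two kinds, (6) gives
$$-Y\bar YH\ge c\sigma,\qquad\text{where }\sigma=\kappa^{-2}+H^{-1}.$$

Fix a small $\varepsilon>0$. For $K\ge0$ put
$$\Phi_K=-H^{1+\varepsilon}+K/H,\qquad Q=H^\varepsilon+KH^{-2}.$$
The only negative term that the chain rule produces in $Y\bar Y\Phi_K$ is $-\varepsilon(1+\varepsilon)H^{\varepsilon-1}|YH|^2$. Hence
$$Y\bar Y\Phi_K\ge cQ\sigma\quad\text{in regular and nondegenerate charts},\tag{7}$$
with $c$ independent of $K$. In a saddle-node chart, $|YH|\le C(|x|^k+|Y|)$, so
$$Y\bar Y\Phi_0\ge cH^\varepsilon|Y|^2-C|x|^{2k}.\tag{8}$$

### 5.2. Failure of $(\mathrm F)$

We modify $\Phi_0$ in the saddle-node charts to obtain a function $u\le\Phi_0+C$ that is subharmonic on every leaf of a small ball $B$, apart from finitely many separatrices. Such a function is flat. By Lemma 4 and Theorem B, $(\mathrm F)$ then fails.

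In a saddle-node chart put $\chi=\psi(3|y|/r)$. By shrinking $B$, we may assume that $|x|$ is as small as we wish on the part of the chart over $B$. On $|y|\ge r/3$ we have $|Y|\ge c$. So (8) absorbs any bounded change of the Laplacian there.

*Divergent weak separatrix.* Choose $\vartheta_0$ in (R4) for which the constant $\tau=(\Psi_+-\Psi_-)/e$ is nonzero. Then $\Psi_+/e$ and $\Psi_-/e+\tau$ define a single first integral over $|\arg x-\vartheta_0|\le\pi/k$. As $x\to0$, it tends to $0$ over one boundary ray and to $\tau$ over the other, uniformly in $y$.

So, for small $\rho$, no path in a leaf of the chart crosses this sector. Consequently $\arg x$ varies by at most $4\pi$ along any such path. On each leaf of the chart it therefore has a single-valued branch $\vartheta$ with $|\vartheta|\le5\pi$.

Since $Y\bar Y\vartheta^2=\frac12|x|^{2k}$, inequality (8) shows that $u=\Phi_0+C'\chi\vartheta^2$ works for large $C'$.

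*Convergent weak separatrix.* Take the coordinate $y$ so that this separatrix is $y=0$. Put $\eta=-\log|y|$, so that $|Y\eta|\asymp1$ and $Y\bar Y\eta=0$. Let
$$u=\psi(\eta|x|^k)\,\Phi_0-\chi\sqrt\eta.$$
We need only check the region $|y|\le r/3$, where $Y\bar Y(-\sqrt\eta)\ge c\eta^{-3/2}$.

* If $\eta|x|^k\le1$, this term is at least $c|x|^{3k/2}$, which dominates the error in (8).
* If $\eta|x|^k\ge2$, then $u=-\sqrt\eta$.
* If $1\le\eta|x|^k\le2$, then $|Y|=O(|x|^{k+1})$. Applied to $H$ or to $\eta|x|^k$, the operator $Y$ gives $O(|x|^k)$ and $Y\bar Y$ gives $O(|x|^{2k})$. So $Y\bar Y(\psi\Phi_0)=O(H^{1+\varepsilon}|x|^{2k})$. This is $o(|x|^{3k/2})$, because $H\asymp\log(1/|x|)$.

Thus $u$ is subharmonic on leaves. Where $\psi\ne1$ we have $\sqrt\eta\ge|x|^{-k/2}\ge H^{1+\varepsilon}$, so $u\le\Phi_0$. This completes part 1 of Theorem C.

### 5.3. Failure of $(\mathrm F_\infty)$

Assume in addition that there is no saddle-node. Write $\bar\partial_{\mathcal F}$ for $\bar\partial$ along the leaves. Choose cutoff functions $\chi_\nu$, compactly supported in the charts, and a ball $B$ with $\sum\chi_\nu=1$ on $\pi^{-1}(B)$.

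**Proposition 8.** *Let $v$ be a smooth leafwise $(0,1)$-form with compact support in $B\setminus\pi(D)$. Then $\bar\partial_{\mathcal F}u=v$ has a solution $u\in C^\infty(B)$ which is flat at $0$.*

*Proof. Step 1: a holomorphic minorant of the weight.* Let $\nabla$ stand for $Y$ or $\bar Y$. For $j\ge2$ we have $\nabla^j\ell_i=O(|Y|)=O(\kappa^{-3})$. The same holds for $j=1$ if $D_i$ misses the chart. Since $\kappa\le CH$, it follows that
$$\nabla H=O(1),\qquad\nabla^2H=O(\sigma),\qquad\nabla^3H=O(\sigma/\kappa).$$
Therefore $\nabla^3\Phi_K=O(Q\sigma/\kappa)$, uniformly in $K$.

Let $\phi_t$ now denote the flow of $Y$ in the $\nu$-th chart, and let $p\in\operatorname{supp}\chi_\nu\setminus D$. Since $\nabla\kappa$ and $\nabla H$ are bounded, there is $c_0>0$ such that $\phi_t(p)$ stays in the chart for $|t|\le3c_0\kappa(p)$, with $\kappa,H,Q,\sigma$ comparable to their values at $p$.

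Put $\Lambda(p,t)=2t\,Y\Phi_K(p)+t^2\,Y^2\Phi_K(p)$. After decreasing $c_0$, Taylor's formula and (7) give, on these discs,
$$\Phi_K(p)+\operatorname{Re}\Lambda(p,t)\le\Phi_K(\phi_tp)-cQ(p)\frac{|t|^2}{\kappa(p)^2}.\tag{9}$$
The constants do not depend on $K$.

*Step 2: an approximate solution.* Let $v$ be smooth with compact support off $D$, and let $v_\nu=\chi_\nu v(\bar Y)$. Define
$$S_Kv(q)=\sum_\nu\frac1\pi\int\frac{e^{\Lambda(p,t)}}t\,\psi\Big(\frac{|t|}{c_0\kappa(p)}\Big)\,v_\nu(p)\,dA(t),\qquad p=\phi_{-t}(q).$$
The integral runs over those $t$ for which $q=\phi_t(p)$ on one of the discs above. The function $S_Kv$ is smooth and has compact support off $D$.

In the time coordinate of a leaf, the kernel is the Cauchy kernel multiplied by two factors. The first is holomorphic in $q$ and equals $1$ at $t=0$. The second is the cutoff. Hence
$$\bar\partial_{\mathcal F}S_Kv=\Big(\sum\chi_\nu\Big)v-R_Kv,\tag{10}$$
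where $R_Kv$ is given in each chart by the same integral, with the cutoff replaced by minus its $\bar t$-derivative. On the support of that derivative, $|t|\ge c_0\kappa(p)$.

*Step 3: estimates.* By *logarithmic derivatives* we mean real derivatives in the coordinates $(\log x,y)$ in regular charts, and $(\log x,\log y)$ in nondegenerate charts. On overlaps the two notions are equivalent, with bounded coefficients. Let $\|v\|_{s,K}$ be the supremum of $e^{-\Phi_K}$ times the moduli of the logarithmic derivatives of $v(\bar Y)$ of order at most $s$. For fixed $s$ and different $K$, these norms are equivalent.

In a nondegenerate chart, the flow equations in logarithmic coordinates have right side $(\lambda,1)$. Along the discs above, its derivatives of positive order are $O(e^{-c\kappa})$, while $|t|\le C\kappa$. By Gronwall's inequality, the derivatives of $q\mapsto\phi_{-t}(q)$ of each positive order are bounded in these coordinates. In regular charts this is trivial.

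Take $K\ge1$. The logarithmic derivatives of $\Lambda$ and of the cutoff are bounded by powers of $KH$, and $|t|\le CH$ in the integrals. Differentiating under the integral sign and using (9), we get
$$|\partial^\alpha S_Kv|\le C_s(KH)^{C_s}e^{\Phi_K}\|v\|_{s,K},\qquad|\partial^\alpha R_Kv|\le C_s(KH)^{C_s}e^{\Phi_K-cQ}\|v\|_{s,K}$$
for logarithmic derivatives $\partial^\alpha$ of order at most $s$.

Now $KH\le Q^{1+3/\varepsilon}$, and $\inf Q\to\infty$ as $K\to\infty$. So we can choose $K_s$ such that $R_{K_s}$ has norm at most $\frac12$ for both $\|\cdot\|_{s,K_s}$ and $\|\cdot\|_{s+1,K_s}$.

The fields $\partial/\partial z_j$ lift to meromorphic fields with poles on $E$. Passing to derivatives in $z$ therefore costs a factor of at most $e^{C_sH}$, which $e^{-H^{1+\varepsilon}}$ absorbs. Thus
$$\|S_Kv\|_{C^s(B)}\le C_{s,K}\|v\|_{s,K}.\tag{11}$$

*Step 4: iteration.* Put $v^0=v$ and define
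$$u^s=S_{K_s}\sum_{0\le j<n_s}R_{K_s}^jv^s,\qquad v^{s+1}=R_{K_s}^{n_s}v^s.$$
By (10), $\bar\partial_{\mathcal F}u^s=v^s-v^{s+1}$ on $B$. By (11), $\|u^s\|_{C^s(B)}\le2C_{s,K_s}\|v^s\|_{s,K_s}$, whatever the value of $n_s$.

We may therefore choose each $n_s$ so large that $\sup|v^{s+1}|\le2^{-s}$ and $\|u^{s+1}\|_{C^{s+1}(B)}\le2^{-s}$. Then $u=\sum u^s$ converges in $C^\infty(B)$ and solves the equation. Each term vanishes near $0$, so $u$ is flat. ∎

To finish, choose a linear form $l$ such that the line $l=0$ is not invariant. Take points $p_j\to0$ on this line, off $\pi(D)$, at which $X$ is transverse to it.

In disjoint flow boxes off $\pi(D)$, choose bump functions $g_j$ with $g_j(p_j)=1$ that are constant along plaques near the line. Then $\bar\partial_{\mathcal F}g_j/l$ is smooth with compact support. By Proposition 8 it equals $\bar\partial_{\mathcal F}u_j$ for some flat $u_j\in C^\infty(B)$.

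For $\epsilon_j>0$ decreasing fast enough, the function
$$f=\sum_j\epsilon_j(g_j-l\,u_j)$$
is smooth on $B$, flat, and holomorphic along $X$. It satisfies $f(p_j)=\epsilon_j\ne0$, so it is not holomorphic near $0$. This completes the proof of Theorem C. ∎

## 6. Proof of Corollary 2

Suppose the ratios are positive. Rescale $X$ so that its eigenvalues are positive, and use Poincaré–Dulac coordinates [IY]. Then, for $|z|\le1$ and $\operatorname{Re}t\ge0$,
$$|\phi_{-t}(z)|\le C|z|(1+|t|)^Me^{-c\operatorname{Re}t}.$$
Substituting $t=\zeta+\sqrt\zeta$ gives the bound $C'|z|e^{-c\operatorname{Re}\zeta}$ on $\operatorname{Re}\zeta\ge0$. By (4), the leaves through all points near $0$ are anchored. So $(\mathrm F)$ holds.

Otherwise, rescale $X$ so that no eigenvalue is imaginary and both signs of the real part occur. By the holomorphic stable manifold theorem [IY, §7], there are coordinates $z=(z',z'')$ in which the stable and unstable manifolds are $z''=0$ and $z'=0$.

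Use adapted Hermitian norms, and put $\ell_1=-\log|z'|^2$ and $\ell_2=-\log|z''|^2$. Near $0$ we have
$$X\bar X\ell_i\le0,\qquad X\ell_i=O(1),\qquad\operatorname{Re}X\ell_1\ge c,\qquad\operatorname{Re}X\ell_2\le-c.$$
Let $H=\ell_1+\ell_2-\frac12|\ell|$. The computation in (6) gives $-X\bar XH\ge c/H$, and $XH=O(1)$. So, for small $\varepsilon$, the function $-H^{1+\varepsilon}$ is a flat subharmonic function on every leaf outside the two invariant manifolds. By Lemma 4 and Theorem B, $(\mathrm F)$ fails. ∎
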